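\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PEqn}{\mathrm{PEqn}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\AIP}{\mathrm{AIP}}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbf{P}}
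\newcommand{\NP}{\mathbf{NP}}

\title[Promise Equations and Few Polymorphisms]{Promise Systems of Equations over Taylor Algebras and Promise Problems With Few Polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{68Q17, 68Q25, 08A70}
\keywords{promise constraint satisfaction, equations, minions, Taylor operation, commutative monoid}

\begin{document}

\begin{abstract}
For finite algebras $\A\to\B$, the problem $\PEqn(\A,\B)$ asks us to tell systems of equations that are solvable in $\A$ from those that are unsolvable in $\B$. Jamesson proved that it is in $\PP$ or $\NP$-hard if $\A$ lies in a congruence modular variety or has a binary polynomial with an identity element. We prove the dichotomy for every $\A$ with a Taylor polynomial, even in the presence of arbitrary further relations, and we describe the tractable cases.

All three dichotomies are instances of one theorem that does not mention algebras: a finite promise constraint satisfaction problem with $2^{o(n\log n)}$ polymorphisms of arity $n$ is solvable by $\BLP+\AIP$ or is $\NP$-hard. We also show that the metaproblem for Taylor algebras is $\NP$-complete.
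\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}, each constraint satisfaction problem with a finite template is in $\PP$ or is $\NP$-complete. Nothing comparable is known for the promise problems introduced in \cite{AGH,BG}. Here one fixes finite relational structures $\bA\to\bB$ of the same finite signature, and $\PCSP(\bA,\bB)$ is the task of distinguishing the structures that map homomorphically to $\bA$ from those that do not map to $\bB$.

Our starting point is the following special case, in which $\A\to\B$ are finite algebras of the same finite signature.
\begin{align*}
&\PEqn(\A,\B)\colon\\
&\textsc{input: }\text{finitely many equations between terms.}\\
&\textsc{output: }\textsc{yes}\text{ if they have a common solution in }\A,\ \textsc{no}\text{ if they have none in }\B.
\end{align*}
Larrauri and \v{Z}ivn\'y \cite{LZ} classified these problems for monoids. They also showed that over semigroups they capture all PCSPs, so a classification needs some hypothesis on the algebras. Larrauri, Mottet, and \v{Z}ivn\'y \cite{LMZ} added arbitrary relations to the monoids. The most general results for finite algebras that we know are due to Jamesson. They cover algebras $\A$ having a binary polynomial with a two-sided identity, with further relations allowed \cite[Theorem 8.8]{J}, and algebras $\A$ in a congruence modular variety \cite[Theorem 9.2]{J}.

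Without a promise, the study of polynomial equations reached the much larger class of Taylor algebras in work of Larose and Z\'adori \cite{LaZa} and of Z\'adori \cite{Zadori}. We reach the same class in the promise setting. To state the results we need some definitions. We write $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$, and all universes are nonempty.

\begin{definition}
An operation $w\colon A^k\to A$ is \emph{idempotent} if $w(x,\dots,x)=x$. It is a \emph{Taylor operation} if it is idempotent and, for each $i\in[k]$, satisfies an identity
\[
w(u_1,\dots,u_k)=w(v_1,\dots,v_k)
\]
in the variables $x,y$ with $u_i=x$ and $v_i=y$. A \emph{Taylor polynomial} of $\A$ is a polynomial operation of $\A$ that is a Taylor operation.
\end{definition}

Every algebra in a congruence modular variety has a Taylor polynomial. So does every expansion of a semilattice or of a commutative idempotent magma.

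\begin{definition}
A \emph{polymorphism} of $(\bA,\bB)$ is a homomorphism $\bA^n\to\bB$ with $n\geq1$. The polymorphisms form the set $\Pol(\bA,\bB)$, and the $n$-ary ones form $\Pol(\bA,\bB)^{(n)}$. A polymorphism of an algebra $\D$ is a homomorphism $\D^n\to\D$. The pair $(\bA,\bB)$ has \emph{few polymorphisms} if
\[
\log|\Pol(\bA,\bB)^{(n)}|=o(n\log n).
\]
\end{definition}

\begin{definition}
An \emph{expansion} of a pair of finite algebras $(\A,\B)$ is a pair of relational structures $\overline\A\to\overline\B$ on $A$ and $B$ whose relations are the graphs of the basic operations together with finitely many \emph{extra relations} $R^{\A}$, $R^{\B}$.
\end{definition}

If there are no extra relations, then $\PCSP(\overline\A,\overline\B)$ is logspace equivalent to $\PEqn(\A,\B)$ \cite[Proposition 2.4]{J}, and we identify the two problems. Our first result extends the congruence modular dichotomy.

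\begin{theorem}[Proven as Corollary \ref{cor:taylor}]\label{intro:taylor}
Let $\A\to\B$ be finite algebras such that $\A$ has a Taylor polynomial. If some homomorphic image $\psi(\A)\leq\B$ has a Taylor polymorphism, then $\PEqn(\A,\B)$ is in $\PP$. Otherwise it is $\NP$-hard.
\end{theorem}

Theorem \ref{thm:taylor} is the version with extra relations. The hardness proof uses only one consequence of the Taylor identities, namely a bound on the \emph{number} of polymorphisms. This leads to our main theorem. In it, a \emph{coset structure} is a relational structure whose universe is a finite commutative regular monoid and whose relations are closed under $x-y+z$ (see Section \ref{sec:monoids}).

\begin{theorem}[Proven as Theorem \ref{thm:main}]\label{intro:main}
Let $\bA\to\bB$ be finite relational structures with few polymorphisms. If $\bA\to\bC\to\bB$ for some coset structure $\bC$, then $\PCSP(\bA,\bB)$ is solvable by $\BLP+\AIP$ and so is in $\PP$. Otherwise it is $\NP$-hard.
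\end{theorem}

For algebras it has the following consequence.

\begin{theorem}[Proven as Theorem \ref{thm:algebras}]\label{intro:algebras}
Let $(\overline\A,\overline\B)$ be an expansion of a pair of finite algebras $(\A,\B)$. Assume one of the following:
\begin{enumerate}
\item $\A^n$ is generated by $o(n\log n)$ elements;
\item no subalgebra of $\B$ has a nontrivial strongly abelian congruence;
\item $\A$ has a Taylor polynomial.
\end{enumerate}
Then $\PCSP(\overline\A,\overline\B)$ is in $\PP$ or is $\NP$-hard.
\end{theorem}

Case (1) contains the dichotomy for binary polynomials with an identity, and hence those of \cite{LZ,LMZ} for finite monoids. (The infinite monoids allowed in \cite{LMZ} are not treated here.) Case (2) places no condition on $\A$, and case (3) places none on $\B$. Theorem \ref{intro:main} also gives the $\PP$ versus $\NP$-hard part of the dichotomy of Nakajima and \v{Z}ivn\'y \cite[Theorem 1]{NZ}, since their additivity and dependency conditions force $2^{O(n)}$ polymorphisms.

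The proof of Theorem \ref{intro:main} has two steps. In Section \ref{sec:growth} we show that, if there are few polymorphisms, then all of them can be computed by adding weights in one finite commutative monoid. In Section \ref{sec:hardness} we show that such polymorphisms either include symmetric functions of large arity or satisfy a known hardness criterion. The weights are modelled on the monoidal minions of \cite{LZ}, and the idea of selecting the coordinates of rare type comes from \cite{LMZ,J}. In those papers the monoid is supplied by an operation of the template, and the weights of a polymorphism are canonical. Here the monoid has to be found by counting, and the weights have to be chosen by a minimality argument. The passage to algebras in cases (2) and (3) rests on a counting theorem of Barto and Mottet \cite{BM}.

Finally we consider the metaproblem, which Jamesson \cite{J}, building on Mayr \cite{Mayr}, solved in quasi-polynomial time for congruence modular varieties.

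\begin{theorem}[Proven as Theorem \ref{thm:meta}]
Deciding whether given algebras $\A\to\B$ as in Theorem \ref{intro:taylor} satisfy its tractability condition is $\NP$-complete, even for expansions of semilattices.
\end{theorem}

\section{Minions, polymorphisms, and hardness from minions}

We regard a tuple $x\in A^m$ as a map $[m]\to A$.

\begin{definition}
For $f\colon A^n\to B$ and $\pi\colon[n]\to[m]$, the \emph{minor} $f^{(\pi)}\colon A^m\to B$ is given by $f^{(\pi)}(x)=f(x\circ\pi)$. The \emph{unary minor} of $f$ is $a\mapsto f(a,\dots,a)$. A \emph{minion} from $A$ to $B$ is a nonempty set $\M$ of functions $A^n\to B$, $n\geq1$, that is closed under minors. Its $n$-ary part is $\M^{(n)}$.
\end{definition}

For $\bA\to\bB$ the set $\Pol(\bA,\bB)$ is a minion.

\begin{definition}
A function $f\colon A^n\to B$ is \emph{symmetric} if $f^{(\pi)}=f$ for all permutations $\pi$ of $[n]$, and \emph{cyclic} if this holds for the cyclic shift. Two coordinates $i,j$ are \emph{symmetric in $f$} if $i=j$ or the transposition $(i\ j)$ fixes $f$. This is an equivalence relation, and its classes are the \emph{symmetry classes} of $f$.
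\end{definition}

Any permutation that preserves each symmetry class of $f$ fixes $f$.

We use the polynomial time algorithms $\AIP$ and $\BLP+\AIP$ only through the next statement.

\begin{proposition}\label{prop:algorithms}
Let $\bA\to\bB$ be finite relational structures.
\begin{enumerate}
\item \cite{BGWZ} If $\Pol(\bA,\bB)$ contains symmetric functions of arbitrarily large arity, then $\BLP+\AIP$ solves $\PCSP(\bA,\bB)$.
\item \cite[Theorem 7.19]{BBKO} If $\bA\to\bD\to\bB$, where $\bD$ has the polymorphism $x-y+z$ for an abelian group on its universe, then $\AIP$ solves $\PCSP(\bA,\bB)$.
\end{enumerate}
\end{proposition}

In (2), the sums $x_1-x_2+\dots+x_{2n+1}$ provide the alternating polymorphisms required by the cited theorem.

\begin{definition}
Let $\mathcal S$ be a subset of a minion. A \emph{selection function} for $\mathcal S$ assigns to each $f\in\mathcal S$ a set $I(f)$ of coordinates of $f$ so that the sizes $|I(f)|$ are bounded and
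\[
\pi(I(f))\cap I(f^{(\pi)})\neq\emptyset\qquad\text{whenever } f,f^{(\pi)}\in\mathcal S.
\]
\end{definition}

The following criterion is due to Barto, Bul\'in, Krokhin, and Opr\v{s}al \cite[Section 5]{BBKO}. See \cite[Proposition 4.8]{J} for this formulation.

\begin{proposition}\label{prop:selection}
Let $\bA\to\bB$ be finite relational structures. If $\Pol(\bA,\bB)$ is a finite union of sets with selection functions, then $\PCSP(\bA,\bB)$ is $\NP$-hard.
\end{proposition}

\begin{lemma}\label{lem:cyclic}
A minion with cyclic functions of arbitrarily large arity is not a finite union of sets with selection functions.
\end{lemma}

\begin{proof}
Suppose it is, with common bound $K$, and take a cyclic $f$ of arity $n>K^2$. At most $K^2$ cyclic shifts $\pi$ satisfy $\pi(I(f))\cap I(f)\neq\emptyset$. But all $n$ shifts satisfy $f^{(\pi)}=f$, a contradiction.
\end{proof}

\section{Background on commutative monoids}\label{sec:monoids}

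Commutative monoids are written additively, and an empty sum is $0$. A \emph{period} of a finite commutative monoid $P$ is an integer $\omega\geq1$ such that $\omega q$ is idempotent for all $q\in P$. A period always exists, and $(k+\omega)q=kq$ for $k\geq\omega$. The monoid is \emph{regular} if $(\omega+1)q=q$ for all $q$, that is, if it is a union of groups. In that case $-q=(2\omega-1)q$ is the inverse of $q$ in its group. A \emph{coset} is a subset closed under $x-y+z$.

\begin{lemma}\label{lem:coset}
Let $P$ be a finite commutative regular monoid with period $\omega$. A subset of $P$ is a coset if and only if it is closed under $x_1+\dots+x_N$ for all $N\geq 1$ with $N\equiv1\pmod\omega$.
\end{lemma}

\begin{proof}
The element $x-y+z$ is a sum of $2\omega+1$ copies of $x,y,z$. Conversely, if $N\equiv1\pmod\omega$, then $x_1+\dots+x_N=x_1+\sum_{i=2}^N(-x_1+x_i)$.
\end{proof}

For $t,\omega\geq1$ and $i,j\in\N$, write $i\equiv_{t,\omega}j$ if $i=j$, or if $i,j\geq t$ and $i\equiv j\pmod\omega$. The quotient $\N_{t,\omega}$ of $(\N;+)$ by this congruence is a finite commutative monoid. The monoid $\N_{1,\omega}$ is regular with period $\omega$.

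\begin{lemma}\label{lem:distribute}
Let $P$ be a finite commutative monoid with period $\omega$, and let $Q$ be the submonoid generated by distinct elements $q_1,\dots,q_d$. Put $e=\omega(q_1+\dots+q_d)$ and $G=e+Q$.
\begin{enumerate}
\item $G$ is a group with identity $e$ and exponent dividing $\omega$.
\item Let $N\geq1$, and let $(v_j)_{j\in J}$ be a finite family in $Q$ in which each $q_l$ occurs at least $2\omega N$ times. Then $c=\sum_{j\in J}v_j$ lies in $G$. If $\gamma_1,\dots,\gamma_N\in G$ have sum $c$, then $J$ is a disjoint union of possibly empty sets $J_1,\dots,J_N$ with $\sum_{j\in J_i}v_j=\gamma_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $e$ is idempotent and $e+\omega q=e$ for all $q\in Q$. This gives (1).

For (2), note that every subfamily containing at least $\omega$ copies of each $q_l$ has its sum in $G$. In particular $c\in G$. Each element of $G$ has the form $\sum_l n_lq_l$ with $\omega\leq n_l<2\omega$. So we can choose disjoint sets $J_1,\dots,J_{N-1}$ with sums $\gamma_1,\dots,\gamma_{N-1}$ and leave at least $\omega$ copies of each $q_l$ in the remaining set $J_N$. The sum over $J_N$ lies in $G$, and it equals $\gamma_N$ by cancellation.
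\end{proof}

For $u\in P^n$ and a map $\pi$ from $[n]$ to a finite set $X$, define $u^{(\pi)}\in P^X$ by
\[
u^{(\pi)}_j=\sum_{i\in\pi^{-1}(j)}u_i .
\]
This is the minor operation in the monoidal minions of \cite{LZ}. In particular, $u^{(x)}\in P^A$ is defined for each $x\in A^n$.

\begin{definition}
A \emph{$P$-representation} of $f\colon A^n\to B$ is a pair $(F,u)$ with $F\colon P^A\to B$ and $u\in P^n$ such that $f(x)=F(u^{(x)})$ for all $x\in A^n$.
\end{definition}

If $(F,u)$ represents $f$, then $(F,u^{(\pi)})$ represents $f^{(\pi)}$. Coordinates $i,j$ with $u_i=u_j$ are symmetric in $f$, so $f$ has at most $|P|$ symmetry classes. Symmetric coordinates may, however, have different weights.

\section{Minions with few functions}\label{sec:growth}

In the lemmas of this section, $A$ and $B$ are finite sets, $\alpha=|A|$, and $\M$ is a minion from $A$ to $B$. We put $\mu(n)=|\M^{(n)}|$ and assume that
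\begin{equation}\label{eq:few}
\log\mu(n)=o(n\log n).
\end{equation}
The function $\mu$ is nondecreasing, because adding a dummy variable is injective.

We first show that the functions in $\M$ can count within a symmetry class only up to a fixed threshold and modulus. The last step of the proof is the repeated factor argument of Morse and Hedlund \cite{MH}.

\begin{lemma}\label{lem:move}
There are $t,\omega\geq1$ with the following property. Let $f\in\M^{(n)}$, let $X$ be a symmetry class of $f$, and let $a\neq b$ be in $A$. Suppose that $x\in A^n$ has at least $t+\omega$ entries $a$ and at least $t$ entries $b$ on $X$. Then changing $\omega$ of these entries from $a$ to $b$ does not change $f(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:few} we can choose $r\geq 1$ so large that $D=\lfloor\sqrt r\rfloor$ satisfies
\[
(D+1)^r>\mu(2r+\alpha)\qquad\text{and}\qquad 2^r\geq D+D!.
\]
Put $\omega=D!$ and $t=rD+2^r$.

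Let $X_0$ be the set of coordinates in $X$ at which $x$ has entry $a$ or $b$. For $0\leq i\leq|X_0|$, let $\varphi(i)$ be the value of $f$ at a tuple that agrees with $x$ outside $X_0$, has $i$ entries $b$ on $X_0$, and has entry $a$ on the rest of $X_0$. This is well defined by symmetry. Let $j_0$ be the number of entries $b$ of $x$ on $X_0$, so that $t\leq j_0\leq|X_0|-t-\omega$. We must show that $\varphi(j_0)=\varphi(j_0+\omega)$.

Put $j=j_0-D$ and consider the words
\[
W_s=\bigl(\varphi(j+s),\varphi(j+s+1),\dots,\varphi(j+s+2^r-1)\bigr),\qquad 0\leq s\leq D.
\]
We claim that two of them are equal. For $(s_1,\dots,s_r)\in\{0,\dots,D\}^r$, form a minor $g$ of $f$ in the $2r+\alpha$ variables $y_1,\dots,y_r$, $z_0,\dots,z_{r-1}$, and $w_c$ for $c\in A$, as follows. On $X_0$, put $y_i$ in $s_i$ places, $z_i$ in $2^i$ places, $w_b$ in $j$ places, and $w_a$ in the remaining places. There is enough room by the choice of $t$. At a coordinate $l\notin X_0$, put $w_{x_l}$.

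Now set $w_c=c$ for all $c$, set one variable $y_i$ to $b$ and the others to $a$, and let the variables $z_0,\dots,z_{r-1}$ range over $\{a,b\}$. The resulting values of $g$ are the letters of $W_{s_i}$. Thus $g$ determines $(W_{s_1},\dots,W_{s_r})$. If the words $W_s$ were distinct, we would obtain $(D+1)^r$ distinct members of $\M^{(2r+\alpha)}$, which is impossible.

So $W_s=W_{s+d}$ for some $0\leq s<s+d\leq D$. Then $\varphi(i)=\varphi(i+d)$ for $j+s\leq i<j+s+2^r$. This range contains all $i$ with $j_0\leq i<j_0+\omega$. Since $d$ divides $\omega$, we get $\varphi(j_0)=\varphi(j_0+\omega)$.
\end{proof}

We fix these numbers $t$ and $\omega$ for the next three lemmas.

\begin{lemma}\label{lem:count}
For $f\in\M$, the value $f(x)$ depends only on the $\equiv_{t,\omega}$-classes of the numbers $|\{i\in X:x_i=a\}|$, where $X$ is a symmetry class of $f$ and $a\in A$.
\end{lemma}

\begin{proof}
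Let $x$ and $x'$ give equivalent numbers. Suppose that their numbers $(k_a)_{a\in A}$ and $(k'_a)_{a\in A}$ on some class $X$ differ. Both lists have sum $|X|$, so $k_a>k'_a$ and $k_b<k'_b$ for some $a,b$. Then $k_a\geq k_a'+\omega\geq t+\omega$ and $k_b\geq t$. The move in Lemma \ref{lem:move} brings the first list closer to the second and preserves their equivalence. After finitely many moves the lists agree on every class, and the two tuples differ by a permutation that fixes $f$.
\end{proof}

The next lemma holds for any function on $A$. Its second half is Bochert's classical argument for bounding the index of a permutation group (see \cite[Section 3.3]{DM}).

\begin{lemma}\label{lem:bochert}
Suppose that $g\colon A^m\to B$ has a set $Y$ of $k$ coordinates, no two of which are symmetric. Then permuting the variables of $g$ gives at least $\lceil k/(2\alpha)\rceil!$ distinct functions.
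\end{lemma}

\begin{proof}
Let $H$ be the group of permutations of $Y$ that fix $g$. It contains no transposition. Join two points of $Y$ if some $3$-cycle in $H$ moves both, and let $Z$ be a connected component of the resulting graph. A family of $3$-cycles whose supports are connected in this way generates the alternating group, so $H$ contains all even permutations of $Z$.

Suppose that $|Z|>\alpha$, and let $\sigma$ be a transposition of $Z$. Each $x\in A^m$ has two equal entries on $Z$, so $x=x\circ\tau$ for a transposition $\tau$ of $Z$. Hence $g(x\circ\sigma)=g(x\circ\tau\sigma)=g(x)$. This gives $\sigma\in H$, a contradiction. So all components have size at most $\alpha$. Choose one point from each of them. We obtain a set $Y'$ with $|Y'|\geq k/\alpha$ that supports no $3$-cycle of $H$.

Let $Z_0$ be a largest subset of $Y'$ that supports no nontrivial element of $H$. Suppose that $|Z_0|<|Y'|/2$. Then $Y'\setminus Z_0$ supports a nontrivial $\sigma\in H$. Let $i$ be a point moved by $\sigma$. The set $Z_0\cup\{i\}$ supports a nontrivial $\tau\in H$, and $\tau$ must move $i$. The supports of $\sigma$ and $\tau$ meet exactly in $i$, so their commutator is a $3$-cycle supported in $Y'$. This is impossible. Therefore $|Z_0|\geq k/(2\alpha)$, and distinct permutations of $Z_0$ give distinct functions.
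\end{proof}

\begin{lemma}\label{lem:classes}
There is $K$ such that every $f\in\M$ has at most $K$ symmetry classes.
\end{lemma}

\begin{proof}
Let $f\in\M$ have $k$ symmetry classes, and put $T=\alpha(t+\omega)$. In each class with more than $T$ coordinates, retain $T$ of them and identify all the others to one new variable. Retain the smaller classes entirely. This gives a minor $g$ of arity at most $k(T+1)$. Let $Y$ contain one retained coordinate from each class.

We claim that distinct $i,j\in Y$ are not symmetric in $g$. Choose $x$ with $f(x)\neq f(x\circ(i\ j))$. Let $X$ be a class with $|X|>T$, and let $b$ be a most frequent entry of $x$ on $X\setminus Y$. It occurs there at least $t$ times. As long as some $a\neq b$ occurs at least $t+\omega$ times on $X\setminus Y$, change $\omega$ of these entries to $b$. By Lemma \ref{lem:move}, this changes neither $f(x)$ nor $f(x\circ(i\ j))$. At the end, at most $T-1$ entries on $X\setminus Y$ differ from $b$. Permuting the entries on $X\setminus Y$, we move all of these to retained coordinates.

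After we have done this for every large class, $x$ is constant on each identified set. It therefore comes from an input of $g$, and this input shows that $i$ and $j$ are not symmetric in $g$.

Lemma \ref{lem:bochert} now gives $\lceil k/(2\alpha)\rceil!\leq\mu(k(T+1))$. The logarithm of the left side is $\Omega(k\log k)$, while that of the right side is $o(k\log k)$. So $k$ is bounded.
\end{proof}

\begin{theorem}\label{thm:growth}
For a minion $\M$ between finite sets, the following are equivalent:
\begin{enumerate}
\item $\log|\M^{(n)}|=o(n\log n)$;
\item $\log|\M^{(n)}|=O(n)$;
\item there is a finite commutative monoid $P$ such that every member of $\M$ has a $P$-representation.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and put $P=(\N_{t,\omega})^K$ with $K$ from Lemma \ref{lem:classes}. Given $f\in\M$, number its symmetry classes, and let $u_i$ be the $l$-th unit vector of $P$ when $i$ lies in the $l$-th class. By Lemma \ref{lem:count}, $f(x)$ depends only on $u^{(x)}$. This proves (3). If (3) holds, then $|\M^{(n)}|\leq|B|^{|P|^{|A|}}|P|^n$, which gives (2). Clearly (2) implies (1).
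\end{proof}

This gap is analogous to the one found by Scheinerman and Zito \cite{SZ} for hereditary classes of graphs. Growth sequences of minions are also studied in \cite{Juhrich}. The bound in (1) cannot be relaxed to $O(n\log n)$.

\begin{example}
Let $A=B=\{0,1,2\}$. For each nonempty sequence $i_1,\dots,i_k$ of distinct elements of $[n]$, take the $n$-ary function that returns the first nonzero entry among $x_{i_1},\dots,x_{i_k}$, and returns $0$ if there is none. These functions form a minion. Distinct sequences give distinct functions, so the number of $n$-ary members lies between $n!$ and $3\cdot n!$.
\end{example}

\section{Tractability results}

\begin{proposition}\label{prop:tractable}
Let $\bA,\bB$ be finite relational structures. Let $g\colon\bA\to\bC$ and $h\colon\bC\to\bB$ be homomorphisms, where $\bC$ is a coset structure whose monoid has period $\omega$. For each $N\geq 1$ with $N\equiv1\pmod\omega$, the function
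\[
f_N(x_1,\dots,x_N)=h\bigl(g(x_1)+\dots+g(x_N)\bigr)
\]
is a symmetric polymorphism of $(\bA,\bB)$ with unary minor $h\circ g$. Hence $\BLP+\AIP$ solves $\PCSP(\bA,\bB)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:coset} to the relations of $\bC$, note that $Nq=q$ for $q\in C$, and use Proposition \ref{prop:algorithms}(1).
\end{proof}

When there are few polymorphisms, symmetric polymorphisms of large arity always point to such a structure.

\begin{proposition}\label{prop:sandwich}
Let $\bA\to\bB$ be finite relational structures with few polymorphisms. If $\Pol(\bA,\bB)$ contains symmetric functions of arbitrarily large arity, then $\bA\to\bC\to\bB$ for some coset structure $\bC$.
\end{proposition}

\begin{proof}
Take $t,\omega$ from Lemma \ref{lem:move} for the minion $\Pol(\bA,\bB)$. Let $C=(\N_{1,\omega})^A$, and let $g(a)\in C$ be the unit vector at $a$. For each relation symbol $R$, let $R^{\bC}$ consist of the sums $g(r_1)+\dots+g(r_k)$ with $r_i\in R^{\bA}$ and $k\equiv1\pmod\omega$, $k\geq1$. By Lemma \ref{lem:coset} this defines a coset structure $\bC$, and $g\colon\bA\to\bC$ is a homomorphism.

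Choose $N\geq1$ with $N\equiv1\pmod\omega$ and $N\geq\omega|R^{\bA}|$ for all $R$. Each member of $R^{\bC}$ is a sum as above with exactly $N$ terms. Indeed, we may first reduce all positive multiplicities modulo $\omega$ to the range $[\omega]$, and then raise one of them by a multiple of $\omega$.

Let $f$ be a symmetric polymorphism of arity $n\geq N(t+\omega)$. Choose $w_1,\dots,w_{N-1}$ congruent to $n$ modulo $\omega$ with $t\leq w_i<t+\omega$, and put $w_N=n-\sum_{i<N}w_i$. Then $w_N\geq t$ and $w_N\equiv n\pmod\omega$ as well. Let $f'$ be the $N$-ary minor of $f$ in which the $i$-th variable is repeated $w_i$ times.

If $a$ occurs $k$ times in $x\in A^N$, then the number of times that it occurs in the corresponding input of $f$ is $0$ for $k=0$. For $k>0$ this number is at least $t$ and is congruent to $kn$ modulo $\omega$. By Lemma \ref{lem:count}, $f'(x)$ therefore depends only on $g(x_1)+\dots+g(x_N)$. Choose $h\colon C\to B$ with
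\[
h\bigl(g(x_1)+\dots+g(x_N)\bigr)=f'(x)\qquad\text{for all }x\in A^N.
\]
Since $f'$ is a polymorphism, the previous paragraphs show that $h(R^{\bC})\subseteq R^{\bB}$ for all $R$.
\end{proof}

\section{Hardness results}\label{sec:hardness}

Let $P$ be a finite commutative monoid with period $\omega$.

\begin{definition}
Let $u\in P^n$ and $L\geq1$. An element of $P$ is \emph{$L$-frequent} in $u$ if it occurs in $u$ at least $L$ times. We write $Q_L(u)$ for the submonoid generated by the $L$-frequent elements, and $R_L(u)$ for the set of $i\in[n]$ such that $u_i$ is not $L$-frequent.
\end{definition}

Note that $|R_L(u)|\leq|P|L$. The following lemma produces a symmetric function whenever the weights outside $Q_L$ sit in large symmetry classes.

\begin{lemma}\label{lem:key}
Let $N\geq2$ with $N\equiv1\pmod\omega$, let $s\in\N$, and let $L\geq2s+2\omega N$. Let $(F,v)$ be a $P$-representation of $g\colon A^m\to B$. Suppose that $S\subseteq[m]$ satisfies $|S|\leq s$ and
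\begin{enumerate}
\item $v_j\in Q_L(v)$ for all $j\notin S$;
\item each $j\in S$ lies in a symmetry class of $g$ of size at least $2s$.
\end{enumerate}
Then $g$ has a symmetric minor of arity $N$.
\end{lemma}

\begin{proof}
By (2), there is an injection $j\mapsto j'$ from $S$ to $[m]\setminus S$ such that $j$ and $j'$ are symmetric in $g$. Let $S'$ be its image, and let $\tau$ be the permutation that exchanges $j$ with $j'$ for all $j\in S$. Then $g^{(\tau)}=g$. Put $J=[m]\setminus(S\cup S')$ and
\[
\sigma=\sum_{j\in S}v_j,\qquad \beta=\sum_{j\in S'}v_j,\qquad c=\sum_{j\in J}v_j .
\]
By (1), both $\beta$ and the weights on $J$ lie in $Q=Q_L(v)$. Each $L$-frequent element occurs at least $L-2s\geq2\omega N$ times on $J$. So Lemma \ref{lem:distribute} applies, with the $L$-frequent elements as generators. Let $G=e+Q$ be the group that it provides, so $c\in G$.

The elements $\delta=c+\beta$ and $\gamma=c+2\beta$ lie in $G$. As $N\equiv1\pmod\omega$, computing in $G$ gives
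\[
2\delta+(N-2)\gamma=2\delta-\gamma=c.
\]
Hence $J$ splits into sets $J_1,\dots,J_N$ whose weights have the sums $\delta,\delta,\gamma,\dots,\gamma$.

Let $\pi\colon[m]\to[N]$ have the fibres $S\cup J_1,\ S'\cup J_2,\ J_3,\dots,J_N$. Then $\pi\circ\tau$ has the fibres $S'\cup J_1,\ S\cup J_2,\ J_3,\dots,J_N$. Since $\beta+\delta=\gamma$, we have
\[
v^{(\pi)}=(\sigma+\delta,\gamma,\gamma,\dots,\gamma),\qquad
v^{(\pi\circ\tau)}=(\gamma,\sigma+\delta,\gamma,\dots,\gamma).
\]
Together with $F$, both tuples represent the function $g^{(\pi)}=g^{(\pi\circ\tau)}$. The first tuple shows that its coordinates $2,\dots,N$ are symmetric. The second tuple arises from the first by exchanging coordinates $1$ and $2$, so these two are symmetric as well.
\end{proof}

\begin{theorem}\label{thm:minion}
Let $\M$ be a minion all of whose members have $P$-representations. Then $\M$ contains symmetric functions of arbitrarily large arity, or $\M$ is a finite union of sets with selection functions.
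\end{theorem}

\begin{proof}
Suppose that the first alternative fails. Choose $N\geq2$ with $N\equiv1\pmod\omega$ such that $\M$ has no symmetric function of arity $N$. Define
\[
L_0=1,\qquad L_{k+1}=2|P|L_k+2\omega N,
\]
and for $f\in\M$ put
\[
\lambda_k(f)=\min\{|Q_{L_k}(u)| : (F,u)\text{ is a $P$-representation of }f\}.
\]
We have $|P|\geq\lambda_0(f)\geq\lambda_1(f)\geq\dots\geq1$, so $\lambda_k(f)=\lambda_{k+1}(f)$ for some $k<|P|$. Thus $\M$ is the union of the finitely many sets
\[
\M_{k,\lambda}=\{f\in\M:\lambda_k(f)=\lambda_{k+1}(f)=\lambda\},\qquad 0\leq k<|P|,\quad 1\leq\lambda\leq|P|.
\]

Fix $k$ and $\lambda$, and put $s=|P|L_k$. For each $f\in\M_{k,\lambda}$, fix a representation $(F_f,u_f)$ with $|Q_{L_k}(u_f)|=\lambda$. Let $I(f)$ be the union of $R_{L_k}(u_f)$ and all symmetry classes of $f$ of size less than $2s$. There are at most $|P|$ symmetry classes, so $|I(f)|\leq s+2s|P|$. We show that $I$ is a selection function for $\M_{k,\lambda}$.

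Suppose that $f$ and $g=f^{(\pi)}$ lie in $\M_{k,\lambda}$ and that $\pi(I(f))\cap I(g)=\emptyset$. Write $u=u_f$, and put
\[
v=u^{(\pi)},\qquad S=\pi(R_{L_k}(u)).
\]
Then $(F_f,v)$ represents $g$, and $|S|\leq s$. For $j\notin S$, the weight $v_j$ is a sum of $L_k$-frequent elements of $u$, so $v_j\in Q_{L_k}(u)$. As $L_{k+1}>s$, every $L_{k+1}$-frequent element of $v$ occurs at some $j\notin S$. Hence $Q_{L_{k+1}}(v)\subseteq Q_{L_k}(u)$. On the other hand,
\[
|Q_{L_{k+1}}(v)|\geq\lambda_{k+1}(g)=\lambda=|Q_{L_k}(u)|.
\]
The two submonoids are therefore equal, and condition (1) of Lemma \ref{lem:key} holds with $L=L_{k+1}$.

Since $S\subseteq\pi(I(f))$, the set $S$ is disjoint from $I(g)$. So condition (2) holds too. The lemma gives a symmetric function of arity $N$ in $\M$, contrary to the choice of $N$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
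Let $\bA\to\bB$ be finite relational structures with few polymorphisms. The following are equivalent:
\begin{enumerate}
\item $\bA\to\bC\to\bB$ for some coset structure $\bC$;
\item $\Pol(\bA,\bB)$ contains symmetric functions of arbitrarily large arity;
\item $\Pol(\bA,\bB)$ contains cyclic functions of arbitrarily large arity;
\item $\Pol(\bA,\bB)$ is not a finite union of sets with selection functions.
\end{enumerate}
If they hold, then $\BLP+\AIP$ solves $\PCSP(\bA,\bB)$. Otherwise $\PCSP(\bA,\bB)$ is $\NP$-hard.
\end{theorem}

\begin{proof}
Propositions \ref{prop:tractable} and \ref{prop:sandwich} show that (1) and (2) are equivalent. Clearly (2) implies (3), and (3) implies (4) by Lemma \ref{lem:cyclic}. Theorems \ref{thm:growth} and \ref{thm:minion} show that (4) implies (2). The statements about complexity are Propositions \ref{prop:tractable} and \ref{prop:selection}.
\end{proof}

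\section{Taylor algebras}

We return to systems of equations. For an expansion $(\overline\A,\overline\B)$ of $(\A,\B)$, each polymorphism is a homomorphism $\A^n\to\B$, so it suffices to count these.

Let $w(x_1,\dots,x_k)=\tau^{\A}(x_1,\dots,x_k,a_1,\dots,a_l)$ be a polynomial of $\A$, where $\tau$ is a term. For a homomorphism $\psi\colon\A\to\B$, put
\[
w_\psi(y_1,\dots,y_k)=\tau^{\B}(y_1,\dots,y_k,\psi(a_1),\dots,\psi(a_l)).
\]
As in \cite[Lemma 7.2]{J}, if $f\colon\A^n\to\B$ is a homomorphism with unary minor $\psi$, then
\begin{equation}\label{eq:poly}
f(w(x^1,\dots,x^k))=w_\psi(f(x^1),\dots,f(x^k))\qquad\text{for all }x^1,\dots,x^k\in A^n,
\end{equation}
where $w$ acts coordinatewise. So identities satisfied by polynomials $w$ of $\A$ are inherited by the operations $w_\psi$ on the image of $f$.

\begin{definition}
A congruence $\theta$ of an algebra is \emph{strongly abelian} if, for all term operations $w$ and all elements with $x_1\mathrel\theta y_1$ and $x_i\mathrel\theta y_i\mathrel\theta z_i$ for $i\geq2$,
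\[
w(x_1,\dots,x_k)=w(y_1,\dots,y_k)\quad\Longrightarrow\quad w(x_1,z_2,\dots,z_k)=w(y_1,z_2,\dots,z_k).
\]
It is \emph{nontrivial} if it is not the equality relation.
\end{definition}

\begin{proposition}[Barto and Mottet {\cite[Theorem 1]{BM}}]\label{prop:BM}
Let $\C$ be a finite algebra no subalgebra of which has a nontrivial strongly abelian congruence. Then the number of homomorphisms from a finite algebra $\mathbf X$ to $\C$ is bounded by a polynomial in $|X|$ that depends only on $\C$.
\end{proposition}

\begin{theorem}\label{thm:algebras}
Under each of the three hypotheses of Theorem \ref{intro:algebras}, the pair $(\overline\A,\overline\B)$ has few polymorphisms. Hence the dichotomy of Theorem \ref{thm:main} holds for it.
\end{theorem}

\begin{proof}
In case (1), a homomorphism $\A^n\to\B$ is determined by its values at $o(n\log n)$ generators. In case (2), Proposition \ref{prop:BM} bounds the number of homomorphisms by a polynomial in $|A|^n$.

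In case (3), let $w$ be a $k$-ary Taylor polynomial of $\A$. A homomorphism $f\colon\A^n\to\B$ with unary minor $\psi$ and image $C$ is, by \eqref{eq:poly}, a homomorphism from $(A;w)^n$ onto $\C=(C;w_\psi)$. The operation of $\C$ is a Taylor operation. Only finitely many algebras $\C$ arise as $n$ and $f$ vary, so it is enough to check that each satisfies the hypothesis of Proposition \ref{prop:BM}.

Let $a$ and $b$ be related by a strongly abelian congruence of a subalgebra of $\C$. The $i$-th Taylor identity gives two tuples in $\{a,b\}^k$, with $i$-th entries $a$ and $b$, at which $w_\psi$ takes the same value. So changing the $i$-th entry of any tuple in $\{a,b\}^k$ does not change the value of $w_\psi$. This holds for all $i$, and hence $a=w_\psi(a,\dots,a)=w_\psi(b,\dots,b)=b$.
\end{proof}

If a binary polynomial of $\A$ has a two-sided identity $e$, then $\A^n$ is generated by the constant tuples and the $n|A|$ tuples $(e,\dots,e,a,e,\dots,e)$. So such algebras do fall under case (1).

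We next make the tractability condition explicit in case (3). The tool is the cyclic term theorem.

\begin{proposition}[Barto and Kozik \cite{BK}]\label{prop:BK}
If $w$ is a Taylor operation on a finite set $A$, then $(A;w)$ has a cyclic term operation of each prime arity $p>|A|$.
\end{proposition}

These term operations are idempotent. Conversely, an idempotent cyclic operation of arity at least $2$ is a Taylor operation. The next lemma is a form of the Eckmann--Hilton argument. Commuting Taylor operations are also the basis of \cite{LaZa,Zadori}.

\begin{lemma}\label{lem:EH}
Let $c$ be an idempotent cyclic $n$-ary polynomial of $\A$, and let $f\colon\A^n\to\B$ be a cyclic homomorphism with unary minor $\psi$. Then $f=\psi\circ c$.
\end{lemma}

\begin{proof}
Let $x^1,\dots,x^n$ be the successive cyclic shifts of $x\in A^n$. Every entry of $c(x^1,\dots,x^n)$ equals $c(x)$. By \eqref{eq:poly},
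\[
\psi(c(x))=f(c(x^1,\dots,x^n))=c_\psi(f(x^1),\dots,f(x^n))=c_\psi(f(x),\dots,f(x))=f(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\D$ be a finite algebra with an idempotent cyclic polynomial $c$ of prime arity $p>|D|$. If $w$ is a Taylor polymorphism of $\D$, then $c$ is a term operation of $(D;w)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:BK}, $(D;w)$ has a cyclic term operation $f$ of arity $p$. It is a homomorphism $\D^p\to\D$ whose unary minor is the identity. Lemma \ref{lem:EH} gives $f=c$.
\end{proof}

For an idempotent cyclic operation $d$ of arity $q$, define $d^{*k}$ of arity $q^k$ by $d^{*1}=d$ and
\[
d^{*(k+1)}(x_0,\dots,x_{q^{k+1}-1})=d(y_0,\dots,y_{q-1}),\qquad y_i=d^{*k}(x_i,x_{i+q},x_{i+2q},\dots).
\]
By induction $d^{*k}$ is idempotent and cyclic, since shifting the $x_j$ shifts the $y_i$. By idempotence, every term operation built from $d$ is a minor of some $d^{*k}$.

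\begin{lemma}\label{lem:image}
Let $(\overline\A,\overline\B)$ be an expansion of $(\A,\B)$, where $\A$ has a Taylor polynomial. Let $g\colon\overline\A\to\bC$ and $h\colon\bC\to\overline\B$ be homomorphisms, where $\bC$ is a coset structure with period $\omega$, and put $\psi=h\circ g$. Then $\A$ has an idempotent cyclic polynomial $d$ of arity $q>2\omega$, with $q\equiv1\pmod\omega$, such that
\begin{equation}\label{eq:star}
(d_\psi)^{*k}\bigl(\psi(x_1),\dots,\psi(x_{q^k})\bigr)=h\bigl(g(x_1)+\dots+g(x_{q^k})\bigr)
\end{equation}
for all $k\geq1$ and $x\in A^{q^k}$. Moreover, $d_\psi$ is a polymorphism of $\psi(\A)$, and for each extra relation the closure of $\psi(R^{\A})$ under $d_\psi$ is contained in $R^{\B}$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a prime $q>\max\{|A|,2\omega\}$ with $q\equiv1\pmod\omega$. Proposition \ref{prop:BK} provides $d$. By Proposition \ref{prop:tractable}, the right side of \eqref{eq:star} is a symmetric polymorphism $f_{q^k}$ with unary minor $\psi$. So Lemma \ref{lem:EH}, applied to $d^{*k}$, gives \eqref{eq:star}.

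Since $f_q$ is a homomorphism and $\psi$ maps $\A$ onto $\psi(\A)$, the case $k=1$ shows that $d_\psi$ is a polymorphism of $\psi(\A)$. Each tuple in the closure of $\psi(R^{\A})$ is a value of some $(d_\psi)^{*k}$ on tuples from $\psi(R^{\A})$. By \eqref{eq:star} it is a value of $f_{q^k}$ on tuples from $R^{\A}$, so it lies in $R^{\B}$.
\end{proof}

\begin{theorem}\label{thm:taylor}
Let $(\overline\A,\overline\B)$ be an expansion of a pair of finite algebras $(\A,\B)$, where $\A$ has a Taylor polynomial. Fix any idempotent cyclic polynomial $c$ of $\A$ of prime arity $p>|A|$.

If there is a homomorphism $\psi\colon\overline\A\to\overline\B$ such that
\begin{enumerate}
\item $c_\psi$ is a polymorphism of $\psi(\A)$, and
\item for each extra relation, the closure of $\psi(R^{\A})$ under $c_\psi$ is contained in $R^{\B}$,
\end{enumerate}
then $\BLP+\AIP$ solves $\PCSP(\overline\A,\overline\B)$. Otherwise $\PCSP(\overline\A,\overline\B)$ is $\NP$-hard.
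\end{theorem}

\begin{proof}
By Theorem \ref{thm:algebras}, it suffices to show that such a $\psi$ exists if and only if the conditions of Theorem \ref{thm:main} hold.

Suppose that $\psi$ exists. Let $\bD$ be the structure on $\psi(A)$ whose relations are the graphs of the operations of $\psi(\A)$ and the closures in (2). Then $\overline\A\to\bD\to\overline\B$, and $c_\psi$ is a Taylor polymorphism of $\bD$. By Proposition \ref{prop:BK}, $\bD$ has cyclic polymorphisms of arbitrarily large arity, and hence so does $(\overline\A,\overline\B)$. This is condition (3) of Theorem \ref{thm:main}.

Conversely, assume condition (1) of Theorem \ref{thm:main}, and take $\psi$ and $d$ from Lemma \ref{lem:image}. Then $d_\psi$ is a Taylor polymorphism of $\psi(\A)$. By Lemma \ref{lem:unique}, the restriction of $c_\psi$ to $\psi(A)$ is a term operation of $(\psi(A);d_\psi)$. So (1) and (2) follow from the corresponding properties of $d_\psi$.
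\end{proof}

\begin{corollary}\label{cor:taylor}
Let $\A\to\B$ be finite algebras such that $\A$ has a Taylor polynomial. If there is a homomorphism $\psi\colon\A\to\B$ such that $\psi(\A)$ has a Taylor polymorphism, then $\BLP+\AIP$ solves $\PEqn(\A,\B)$. Otherwise $\PEqn(\A,\B)$ is $\NP$-hard.
\end{corollary}

\begin{proof}
Take $c$ as in Theorem \ref{thm:taylor}. By Lemma \ref{lem:unique}, $\psi(\A)$ has a Taylor polymorphism if and only if $c_\psi$ is one.
\end{proof}

\begin{example}\label{ex:semilattice}
If $\A$ has a semilattice operation $\wedge$, we may take $c=x_1\wedge\dots\wedge x_p$. So $\psi(\A)$ has a Taylor polymorphism if and only if $\wedge$ is a polymorphism of $\psi(\A)$, and condition (2) asks for closure under $\wedge$. This already goes beyond both hypotheses of \cite{J}. The semilattice $\{0,a,b\}$ with $a\wedge b=0$ does not lie in a congruence modular variety. It also has no binary polynomial with an identity, since such an identity would be a greatest element.
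\end{example}

We finish the section by recovering the criterion of \cite[Theorem 9.2]{J} under a weaker hypothesis. Say that $\A$ has \emph{Hobby--McKenzie polynomials} if some idempotent polynomials of $\A$ satisfy a system of identities that cannot be satisfied by term operations of the two-element semilattice. This holds if the variety generated by $\A$ omits types $\mathbf 1$ and $\mathbf 5$ \cite[Theorem 9.8]{HM}, and in particular if it is congruence modular. Such a system cannot be satisfied by projections, so $\A$ then has a Taylor polynomial \cite{Taylor}.

Recall that an algebra is \emph{abelian} if $w(a,c)=w(a,c')$ implies $w(b,c)=w(b,c')$ for all term operations $w$ and tuples $a,b,c,c'$. For polynomial equations without a promise, the next result goes back to Larose and Z\'adori \cite{LaZa}.

\begin{corollary}\label{cor:HM}
Let $\A\to\B$ be finite algebras such that $\A$ has Hobby--McKenzie polynomials. If there is a homomorphism $\psi\colon\A\to\B$ with abelian image, then $\AIP$ solves $\PEqn(\A,\B)$. Otherwise $\PEqn(\A,\B)$ is $\NP$-hard.
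\end{corollary}

\begin{proof}
A finite abelian algebra with a Taylor term is affine \cite{HM,BKS}. If $\psi(\A)$ is abelian, we apply this to its expansion by constants. Then $x-y+z$ is a polymorphism of $\psi(\A)$ for some abelian group, and Proposition \ref{prop:algorithms}(2) applies.

By Theorem \ref{thm:algebras}, it remains to show that $\D=\psi(\A)$ is abelian in the situation of Lemma \ref{lem:image}. Let $m(x,y,z)$ be the minor of $d_\psi$ on $D$ in which $x$, $y$, and $z$ occur $q-2\omega$ times, $2\omega-1$ times, and once. This is an idempotent polymorphism of $\D$. By \eqref{eq:star},
\[
m(\psi(a),\psi(b),\psi(c))=h(g(a)-g(b)+g(c)),
\]
so $m(x,y,z)=m(z,y,x)$.

Put $x\cdot y=m(x,y,y)$. Both $(x\cdot y)\cdot z$ and $x\cdot(y\cdot z)$ are values of $(d_\psi)^{*2}$ at tuples in which the multiplicity of $x$ is $1$ modulo $\omega$ and the multiplicities of $y$ and $z$ are positive multiples of $\omega$. By \eqref{eq:star} they are equal, and they are symmetric in $y$ and $z$. Thus $\cdot$ is idempotent and associative, and $x\cdot y\cdot z=x\cdot z\cdot y$.

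Define a partial order on $D$ by letting $u\leq v$ if $u\cdot v=v\cdot u=u$. Then $x\cdot y\leq x$ for all $x,y$. All polynomials of $\D$ commute with $\cdot$, so they are monotone.

Suppose that $x\cdot y\neq x$ for some $x,y$. Then there is a covering pair $u<v$. Idempotent polynomials of $\D$ preserve $\{u,v\}$, and $\cdot$ is the meet on this set. An idempotent operation on $\{u,v\}$ that commutes with the meet is the meet of a nonempty set of its variables, since the preimage of $v$ is a proper filter. The Hobby--McKenzie polynomials therefore induce semilattice term operations on $\{u,v\}$ that satisfy the forbidden identities. This is a contradiction.

Hence $m(x,y,y)=x=m(y,y,x)$. If now $w(a,c)=w(a,c')$ for a term operation $w$ of $\D$, then
\[
w(b,c')=w(m(b,a,a),m(c,c,c'))=m(w(b,c),w(a,c),w(a,c'))=w(b,c).
\]
So $\D$ is abelian.
\end{proof}

\section{Metaproblem results}

In this section the algebras, including their signature, are part of the input and are given by their operation tables.

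Suppose that $\A$ lies in a variety with a weak difference term. By \cite[Lemma 10.2 and Proposition 10.3]{J}, one can decide in quasi-polynomial time whether some homomorphism $\A\to\B$ has abelian image. Locally finite varieties omitting type $\mathbf 1$ have weak difference terms \cite[Theorem 9.6]{HM}. So Corollary \ref{cor:HM} extends Jamesson's solution of the metaproblem to all varieties omitting types $\mathbf 1$ and $\mathbf 5$. It does not extend to all Taylor algebras unless every problem in $\NP$ has a quasi-polynomial time algorithm.

\begin{theorem}\label{thm:meta}
The following problem is $\NP$-complete. Given finite algebras $\A\to\B$ such that $\A$ has a Taylor polynomial, decide whether there is a homomorphism $\psi\colon\A\to\B$ such that $\psi(\A)$ has a Taylor polymorphism. It remains $\NP$-hard when $\A\leq\B$ are expansions of semilattices.
\end{theorem}

\begin{proof}
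A finite idempotent algebra has a Taylor term if and only if it has a $4$-ary term with $s(r,a,r,e)=s(a,r,e,a)$ \cite{KMM}. So $\psi$, together with the table of such an idempotent polymorphism of $\psi(\A)$, is a certificate that can be checked in polynomial time.

For hardness we reduce from $3$-colourability. Let $(V,E)$ be a simple graph, and fix an orientation of each edge. Put
\[
B=\{0\}\cup E\cup\{v_i: v\in V,\ i\in\{1,2,3,\bot,\top\}\}.
\]
Order $B$ so that $0$ is the least element, $v_\bot<v_\top$ for each $v$, and there are no other comparabilities. The algebra $\B$ has the following operations:
\begin{enumerate}
\item the meet $\wedge$ of this order;
\item a constant for each $e\in E$;
\item the unary operation $\sigma$ that exchanges $v_\bot$ with $v_\top$ for each $v$ and fixes all other elements;
\item a binary operation $\rho$, where $\rho(u_i,v_j)=e$ if $e$ is an edge from $u$ to $v$ and either $i,j\in\{\bot,\top\}$ or $i,j$ are distinct elements of $\{1,2,3\}$, and where all other values are $0$.
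\end{enumerate}
Let $\A$ be the subalgebra on $\{0\}\cup E\cup\{v_\bot,v_\top:v\in V\}$. By Example \ref{ex:semilattice}, the question is whether $\wedge$ is a polymorphism of some image $\psi(\A)$.

Let $\chi$ be a proper $3$-colouring. Send $v_\bot$ and $v_\top$ to $v_{\chi(v)}$, and fix $\{0\}\cup E$. This is a homomorphism $\psi$. On its image, $\sigma$ is the identity and distinct elements have meet $0$. Also, $\rho$ takes each nonzero value at just one pair from the image, and it is $0$ if one argument is $0$. Hence $\wedge$ commutes with all operations of $\psi(\A)$.

Conversely, suppose that $\wedge$ is a polymorphism of $\psi(\A)$. The image contains no $v_\bot$ or $v_\top$. Otherwise it would contain both, and
\[
\sigma(v_\bot\wedge v_\top)=v_\top\neq v_\bot=\sigma(v_\bot)\wedge\sigma(v_\top).
\]
For an edge $e$ from $u$ to $v$ we have $\rho(\psi(u_\bot),\psi(v_\bot))=\psi(e)=e$. So $\psi(u_\bot)=u_i$ and $\psi(v_\bot)=v_j$ for distinct $i,j\in\{1,2,3\}$. These indices give a proper $3$-colouring of the non-isolated vertices.
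\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} P. Austrin, V. Guruswami, and J. H{\aa}stad, \emph{$(2+\varepsilon)$-Sat is NP-hard}, SIAM J. Comput. 46 (2017), 1554--1573.

\bibitem{BBKO} L. Barto, J. Bul\'in, A. Krokhin, and J. Opr\v{s}al, \emph{Algebraic approach to promise constraint satisfaction}, J. ACM 68 (2021), no. 4.

\bibitem{BK} L. Barto and M. Kozik, \emph{Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci. 8 (2012), no. 1.

\bibitem{BKS} L. Barto, M. Kozik, and D. Stanovsk\'y, \emph{Mal'tsev conditions, lack of absorption, and solvability}, Algebra Universalis 74 (2015), 185--206.

\bibitem{BM} L. Barto and A. Mottet, \emph{Finite algebras with hom-sets of polynomial size}, arXiv:2307.06740.

\bibitem{BG} J. Brakensiek and V. Guruswami, \emph{Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy}, SIAM J. Comput. 50 (2021), 1663--1700.

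\bibitem{BGWZ} J. Brakensiek, V. Guruswami, M. Wrochna, and S. \v{Z}ivn\'y, \emph{The power of the combined basic linear programming and affine relaxation for promise constraint satisfaction problems}, SIAM J. Comput. 49 (2020), 1232--1248.

\bibitem{Bulatov} A. Bulatov, \emph{A dichotomy theorem for nonuniform CSPs}, Proc. FOCS 2017, 319--330.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{HM} D. Hobby and R. McKenzie, \emph{The Structure of Finite Algebras}, Contemporary Mathematics 76, Amer. Math. Soc., 1988.

\bibitem{J} N. Jamesson, \emph{Promise systems of equations over magmas with identity and over algebras in congruence modular varieties}, arXiv:2609.03469.

\bibitem{Juhrich} L. Juhrich, \emph{On abstract and concrete minions}, arXiv:2503.13692.

\bibitem{KMM} K. Kearnes, P. Markovi\'c, and R. McKenzie, \emph{Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties}, Algebra Universalis 72 (2014), 91--100.

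\bibitem{LaZa} B. Larose and L. Z\'adori, \emph{Taylor terms, constraint satisfaction and the complexity of polynomial equations over finite algebras}, Internat. J. Algebra Comput. 16 (2006), 563--581.

\bibitem{LMZ} A. Larrauri, A. Mottet, and S. \v{Z}ivn\'y, \emph{Equations over finite monoids with infinite promises}, arXiv:2502.06762.

\bibitem{LZ} A. Larrauri and S. \v{Z}ivn\'y, \emph{Solving promise equations over monoids and groups}, arXiv:2402.08434.

\bibitem{Mayr} P. Mayr, \emph{On the complexity dichotomy for the satisfiability of systems of term equations over finite algebras}, Proc. MFCS 2023, Article 66.

\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. 60 (1938), 815--866.

\bibitem{NZ} T.-V. Nakajima and S. \v{Z}ivn\'y, \emph{On the complexity of symmetric vs.\ functional PCSPs}, arXiv:2210.03343.

\bibitem{SZ} E. R. Scheinerman and J. Zito, \emph{On the size of hereditary classes of graphs}, J. Combin. Theory Ser. B 61 (1994), 16--39.

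\bibitem{Taylor} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977), 498--527.

\bibitem{Zadori} L. Z\'adori, \emph{Solvability of systems of polynomial equations over finite algebras}, Internat. J. Algebra Comput. 17 (2007), 821--835.

\bibitem{Zhuk} D. Zhuk, \emph{A proof of the CSP dichotomy conjecture}, J. ACM 67 (2020), no. 5.

\end{thebibliography}

\end{document}
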